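\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bH}{\mathbb{H}}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\title{Strong solutions and Gevrey estimates for a viscous fluid coupled with an undamped beam: a proof without commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a two-dimensional Navier-Stokes flow in a periodic channel whose upper wall is an undamped beam. Badra and Takahashi proved that this system has a unique local strong solution, whatever the size of the initial deformation. We give a short proof of their theorem and of the resolvent estimates behind it. These estimates follow from the energy identity, the triangle inequality for each Fourier mode of the beam, and one weak limit for the pressure. No equation is differentiated, and initial data in $H^1\times H^3\times H^1$ are sufficient.
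\end{abstract}

\tableofcontents

\section{Introduction}
This article concerns a viscous incompressible fluid lying between a rigid floor and an elastic beam that moves vertically. The motion is periodic in the horizontal direction, with period $L>0$, and we put $\I=\mathbb{R}/L\mathbb{Z}$. When the displacement of the beam is $\eta:\I\to(-1,\infty)$, the fluid occupies
\[
\F_\eta=\{(x_1,x_2)\in \I\times\mathbb{R}\ ;\ 0<x_2<1+\eta(x_1)\}.
\]
The floor is $\Gamma_{-1}=\I\times\{0\}$ and the beam is $\Gamma_\eta=\{(s,1+\eta(s))\ ;\ s\in\I\}$. Functions on $\Gamma_\eta$ are viewed as functions of $s$. The vector $n_\eta=(-\partial_s\eta,1)$ is the exterior unit normal on $\Gamma_\eta$ multiplied by the length element.

The velocity $v$, the pressure $p$ and the displacement $\eta$ are governed by
\begin{equation}\label{NS}
\left\{\begin{array}{rl}
\partial_t v+(v\cdot\nabla)v-\div\bT(v,p)=0,\quad \div v=0 & \text{in }\F_{\eta(t)},\\
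v=(\partial_t\eta) e_2 & \text{on }\Gamma_{\eta(t)},\\
v=0 & \text{on }\Gamma_{-1},\\
\partial_{tt}\eta+A_1\eta=-\bT(v,p)|_{\Gamma_{\eta(t)}}\,n_{\eta(t)}\cdot e_2 & \text{in }\I,
\end{array}\right.
\end{equation}
\begin{equation}\label{IC}
\eta(0)=\eta_1^0,\qquad \partial_t\eta(0)=\eta_2^0,\qquad v(0)=v^0.
\end{equation}
Here $e_2=(0,1)$, $(\nabla v)_{ij}=\partial_jv_i$, and for given constants $\nu>0$, $\alpha_1>0$, $\alpha_2\geq0$,
\[
\bT(v,p)=2\nu Dv-pI_2,\qquad Dv=\tfrac12\big(\nabla v+(\nabla v)^*\big),\qquad A_1=\alpha_1\partial_s^4-\alpha_2\partial_s^2 .
\]

Since the volume of the fluid is conserved, we work with displacements of mean zero. Let $M$ be the operator that subtracts from a function on $\I$ its mean. Adding $c(t)$ to $p$ adds $c(t)$ to the right-hand side of the beam equation and changes nothing else. That equation is therefore equivalent to
\begin{equation}\label{beam}
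\partial_{tt}\eta+A_1\eta=-\bH_\eta(v,p),\qquad \bH_\eta(v,p)=M\big(\bT(v,p)|_{\Gamma_\eta}\,n_\eta\cdot e_2\big),
\end{equation}
together with the one choice of $c(t)$ for which $\bT(v,p)|_{\Gamma_\eta}n_\eta\cdot e_2$ has mean zero.

We now fix some notation. For $\sigma\in\mathbb{R}$, $H_0^\sigma$ is the space of elements of $H^\sigma(\I)$ with mean zero. Let $c_k(\xi)$ be the coefficients of $\xi$ in the orthonormal Fourier basis. For $k\neq0$ we have $c_k(A_1\xi)=\omega_k^2c_k(\xi)$, where $\omega_k>0$ is comparable to $k^2$. We use on $H_0^\sigma$ the norm
\[
|\xi|_\sigma=\Big(\sum_{k\neq0}\omega_k^{\sigma}|c_k(\xi)|^2\Big)^{1/2}=\|A_1^{\sigma/4}\xi\|_{L^2(\I)},
\]
and $\langle\cdot,\cdot\rangle$ is the scalar product of $L^2(\I)$, extended to $H_0^{-\sigma}\times H_0^\sigma$. Bold letters indicate spaces of vector fields. A function belongs to a space such as $L^2(0,T;H^1(\F_\eta))$ if its composition with $y\mapsto(y_1,y_2(1+\eta(t,y_1)))$ belongs to the corresponding space on $\F_0=\I\times(0,1)$.

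A \emph{strong solution} on $[0,T]$ is a triple $(\eta,v,p)$ with $\eta>-1$ on $[0,T]\times\I$ and
\begin{gather}
v\in L^2(0,T;\mathbf{H}^2(\F_\eta))\cap C^0([0,T];\mathbf{H}^1(\F_\eta))\cap H^1(0,T;\mathbf{L}^2(\F_\eta)),\qquad p\in L^2(0,T;H^1(\F_\eta)),\label{regv}\\
\begin{gathered}
\eta\in L^2(0,T;H_0^{7/2})\cap C^0([0,T];H_0^{5/2})\cap H^1(0,T;H_0^{3/2}),\\
\partial_t\eta\in C^0([0,T];H_0^{1/2})\cap H^1(0,T;H_0^{-1/2}),
\end{gathered}\label{regeta}
\end{gather}
which satisfies \eqref{NS}--\eqref{IC}. The fluid equations hold almost everywhere, the boundary conditions hold for the traces, and the beam equation holds in $L^2(0,T;H^{-1/2}(\I))$. This is the class used in \cite{BT}. On the data we assume
\begin{equation}\label{data}
\begin{gathered}
\eta_1^0\in H_0^3,\quad \eta_1^0>-1,\quad \eta_2^0\in H_0^1,\quad v^0\in\mathbf{H}^1(\F_{\eta_1^0}),\\
\div v^0=0,\qquad v^0=\eta_2^0e_2\ \text{ on }\Gamma_{\eta_1^0},\qquad v^0=0\ \text{ on }\Gamma_{-1}.
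\end{gathered}
\end{equation}

\begin{Theorem}\label{Tmain}
Under \eqref{data}, system \eqref{NS}--\eqref{IC} has a strong solution on $[0,T]$ for some $T>0$. Every strong solution with these data satisfies $(\eta,\partial_t\eta)\in C^0([0,T];H_0^3\times H_0^1)$, and any two of them coincide on their common interval of existence.
\end{Theorem}

This contains the main theorem of Badra and Takahashi \cite[Theorem 1.1]{BT}, where $\eta_1^0\in W^{7,\infty}(\I)$, $\eta_2^0\in H_0^{1+\varepsilon}$, and uniqueness is local in time.

As in \cite{BT}, the proof goes through a linear problem in the initial domain. Write $\F=\F_{\eta_1^0}$, $\Gamma=\Gamma_{\eta_1^0}$ and $\bH=\bH_{\eta_1^0}$. We denote by $\|\cdot\|_m$ the norm of $H^m(\F)$, and by $H^1_\sharp(\F)$ the functions of $H^1(\F)$ with mean zero. For $\xi\in H_0^0$, let $\Lambda\xi$ be the field on $\partial\F$ equal to $\xi e_2$ on $\Gamma$ and to $0$ on $\Gamma_{-1}$. The linear problem is
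\begin{equation}\label{lin}
\left\{\begin{array}{rl}
\partial_tw-\div\bT(w,q)=F,\quad\div w=0&\text{in }(0,T)\times\F,\\
w=\Lambda\partial_t\eta&\text{on }(0,T)\times\partial\F,\\
\partial_{tt}\eta+A_1\eta+\bH(w,q)=G&\text{in }(0,T)\times\I,\\
(w,\eta,\partial_t\eta)(0)=(w^0,\zeta_1^0,\zeta_2^0).&
\end{array}\right.
\end{equation}
For $T\in(0,\infty]$, let $\mathcal{G}_T=L^2(0,T;\mathbf{L}^2(\F)\times H_0^{1/2})$. Let $\cU_T$ be the space of triples $U=(w,q,\eta)$ such that $(w,\eta,\partial_t\eta)$ is continuous on $[0,T]\cap\mathbb{R}$ with values in $\mathbf{H}^1(\F)\times H_0^3\times H_0^1$ and such that the norm
\begin{multline*}
\|U\|_{\cU_T}=\|(w,\partial_tw,q)\|_{L^2(0,T;\mathbf{H}^2\times\mathbf{L}^2\times H^1_\sharp)}
+\|(\eta,\partial_t\eta,\partial_{tt}\eta)\|_{L^2(0,T;H_0^{7/2}\times H_0^{3/2}\times H_0^{-1/2})}\\
+\sup_t\|w\|_1+\sup_t|\eta|_3+\sup_t|\partial_t\eta|_1
\end{multline*}
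is finite.

\begin{Theorem}\label{Tlin}
Suppose only that $\eta_1^0\in C^2(\I)$ and $\eta_1^0>-1$. Let $T\in(0,\infty]$, $(F,G)\in\mathcal{G}_T$ and $(w^0,\zeta_1^0,\zeta_2^0)\in\mathbf{H}^1(\F)\times H_0^3\times H_0^1$, with $\div w^0=0$ and $w^0=\Lambda\zeta_2^0$ on $\partial\F$. Then \eqref{lin} has a unique solution $U\in\cU_T$, and
\begin{equation}\label{estlin}
\|U\|_{\cU_T}\leq C_0\big(\|w^0\|_1+|\zeta_1^0|_3+|\zeta_2^0|_1+\|(F,G)\|_{\mathcal{G}_T}\big),
\end{equation}
where $C_0$ does not depend on $T$.
\end{Theorem}

This contains \cite[Theorem 1.2]{BT}, which requires $\eta_1^0\in W^{7,\infty}(\I)$ and $(\zeta_1^0,\zeta_2^0)\in H_0^{3+\varepsilon}\times H_0^{1+\varepsilon}$. The resolvent estimates of \cite{BT}, including the one of Gevrey type, are recovered in Theorem~\ref{Tres}.

\begin{Remark}
For a beam with structural damping, strong solutions were constructed in \cite{BdV,Leq}, and globally in time in \cite{GH}. Without damping, \cite{Gra} gives weak solutions, and \cite{GHL} gives strong solutions for a wave equation and for a beam with rotational inertia. Strong solutions of \eqref{NS} were first obtained in \cite{BTflat}, for small initial deformations, and then in \cite{BT}. The proof in \cite{BT} eliminates the fluid and compares the resulting operator on the beam with an approximate one. To invert the latter, it estimates the commutator of $A_1^{3/8}$ with a frequency-dependent added mass operator. This is the step that needs $W^{7,\infty}$.

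Schwarzacher and Su \cite{SS} later differentiated the nonlinear system in time. With a Galerkin scheme they obtained solutions up to a possible contact, for $(v^0,\eta_1^0,\eta_2^0)$ in $H^2\times H^4\times H^2$; see \cite{BMSS} for shells. Recently Liu \cite{Liu} proved global existence, uniqueness and absence of contact for the data \eqref{data}. Liu reaches this class by approximation with the more regular solutions of \cite{SS}, using tangential differentiation, a fractional estimate for the height and a tangential estimate of negative order for the accelerations. Thus the statement of Theorem~\ref{Tmain} is known, and our contribution is its proof. We do not address global existence.
\end{Remark}

\begin{Remark}
The simplification comes from the following observation. At time frequency $\lambda$, the only modes of the beam that can resonate are those with $k^2$ comparable to $|\lambda|$. On these modes a derivative along the wall has the size of the number $|\lambda|^{1/2}$. So, instead of differentiating the system along a curved wall, we multiply its energy identity by $|\lambda|$. Apart from standard facts on Sobolev spaces and operators, the only outside result we need is the $H^2$ regularity of the stationary Stokes system.

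Several ingredients are borrowed. The norms in the resolvent estimate, the change of variables and the plan of a linear theorem followed by a contraction come from \cite{BTflat,BT}. So do the bounds of Lemma~\ref{Lstokes}, which we reprove. Avalos, McKnight and McKnight \cite{AMM} already combined the dissipation of the fluid with the trace theorem, for a flat plate, and bounded the resolvent in the energy space by $|\lambda|^{-1/2+\varepsilon}$. That bound does not give the estimate \eqref{res1} needed here. Proving resolvent bounds by contradiction is a standard device \cite{LZ}, and the sign that concludes our argument is the positivity of the added mass, used for instance in \cite{Ray}. The damped beam with which we lift the initial data is of the type studied in \cite{CT}.
\end{Remark}

Section~\ref{Sfixed} brings \eqref{NS} to the domain $\F$ and states the resolvent estimates. Section~\ref{Ssep} treats the fluid and the beam separately. They are coupled in Section~\ref{Sres}, where the two linear theorems are proved. Theorem~\ref{Tmain} is proved in Section~\ref{Sfix}, and the appendix checks the change of variables.

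\section{Reduction to a linear problem in a fixed domain}\label{Sfixed}
\subsection{The transformed system}
Suppose that $\eta\in C^0([0,T];H_0^3)\cap C^1([0,T];H_0^1)$, $\eta>-1$ and $\eta(0)=\eta_1^0$. Put
\[
\kappa=\frac{1+\eta}{1+\eta_1^0},\qquad X(t,y)=(y_1,y_2\kappa(t,y_1)).
\]
The map $X$ is $C^1$ in $(t,y)$, $X(t,\cdot)$ is a $C^2$ diffeomorphism from $\overline\F$ onto $\overline{\F_{\eta(t)}}$, and $X(0,\cdot)$ is the identity. Set
\begin{equation}\label{BE}
B=\frac{\nabla X}{\kappa}=\begin{bmatrix}1/\kappa&0\\ y_2\partial_s\kappa/\kappa&1\end{bmatrix},\qquad
E=(\nabla X)^{-1}=\begin{bmatrix}1&0\\-y_2\partial_s\kappa/\kappa&1/\kappa\end{bmatrix}.
\end{equation}
The new unknowns $w$ and $q$ are defined by
\begin{equation}\label{change}
v\circ X=Bw,\qquad p\circ X=q+c(t),\qquad \int_\F q\,dy=0 .
\end{equation}
By Appendix~\ref{App}, system \eqref{NS}--\eqref{IC}, with the beam equation in the form \eqref{beam}, is equivalent to \eqref{lin} with $(w^0,\zeta_1^0,\zeta_2^0)=(v^0,\eta_1^0,\eta_2^0)$ and $(F,G)=\mathcal{N}(U)=(\widehat F,\widehat G)$, where
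\begin{align}
\mathbb{S}&=\kappa\big[\nu\nabla(Bw)E+\nu(\nabla(Bw)E)^*-qI_2\big]E^*-\bT(w,q),\label{defS}\\
\widehat F&=\div\mathbb{S}+(I_2-\kappa B)\partial_tw-\kappa(\partial_tB)w-\nabla(Bw)\big(w-y_2(\partial_t\kappa)e_2\big),\label{defF}\\
\widehat G&=-M\big(\mathbb{S}|_\Gamma\,n_{\eta_1^0}\cdot e_2\big).\label{defG}
\end{align}

\subsection{The resolvent system}
From here to the end of Section~\ref{Sres} we assume only that $\eta_1^0\in C^2(\I)$ and $\eta_1^0>-1$, and functions may take complex values. Constants $C$ depend only on $\eta_1^0$, $L$, $\nu$, $\alpha_1$ and $\alpha_2$.

For $\lambda\in\mathbb{C}^+=\{\Re\lambda\geq0\}$ and $\Phi=(f,g,h)$, we look for $z=(v,\eta_1,\eta_2)$ and $p$ such that
\begin{equation}\label{res}
\left\{\begin{array}{l}
\lambda v-\div\bT(v,p)=f,\\
\lambda\eta_1-\eta_2=g,\\
\lambda\eta_2+A_1\eta_1+\bH(v,p)=h,
\end{array}\right.
\end{equation}
in the space
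\[
\mathcal{Y}=\big\{(z,p)\in\mathbf{H}^2(\F)\times H_0^4\times H_0^2\times H^1_\sharp(\F)\ ;\ \div v=0,\ v=\Lambda\eta_2\text{ on }\partial\F\big\}.
\]
The estimates are expressed in the Hilbert spaces
\[
\cH_\sigma=\mathbf{L}^2(\F)\times H_0^{2+\sigma}\times H_0^\sigma,\qquad
\mathcal{D}=\mathbf{H}^2(\F)\times H_0^{7/2}\times H_0^{3/2}.
\]
The norm of $\cH_0$ is the energy norm. The spaces $\cH_{1/2}$ and $\cH_{-1/2}$ are dual to each other for the scalar product $(\cdot,\cdot)$ of $\cH_0$.

\begin{Theorem}\label{Tres}
For $\lambda\in\mathbb{C}^+$ and $\Phi\in\cH_0$, system \eqref{res} has a unique solution $(z,p)\in\mathcal{Y}$, and the solution operator depends holomorphically on $\lambda$. With $C$ independent of $\lambda$,
\begin{align}
\|z\|_{\mathcal{D}}+\|p\|_1+|\lambda|\,\|z\|_{\cH_{-1/2}}&\leq C\|\Phi\|_{\cH_{1/2}}\qquad(\Phi\in\cH_{1/2}),\label{res1}\\
|\lambda|^{1/2}\|z\|_{\cH_0}&\leq C\|\Phi\|_{\cH_0}.\label{res2}
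\end{align}
\end{Theorem}

The generator $A_0$ considered in \cite{BT} acts on the subspace of $\cH_0$ where $\div f=0$ and $f-\Lambda h$ is tangent to $\partial\F$. On that subspace, $(\lambda I-A_0)^{-1}$ is the map $\Phi\mapsto z$. Hence \eqref{res1} and \eqref{res2} contain the two resolvent estimates of \cite{BT}. The second one expresses the Gevrey regularity of the semigroup. Only the first one is used for Theorems~\ref{Tmain} and~\ref{Tlin}.

\section{Estimates for the uncoupled equations}\label{Ssep}
\subsection{The Stokes system}
Let $(v,p)\in\mathbf{H}^2(\F)\times H^1(\F)$, and let $\varphi\in\mathbf{H}^1(\F)$ satisfy $\div\varphi=0$ and $\varphi=\Lambda\xi$ on $\partial\F$. An integration by parts gives
\begin{equation}\label{green}
-\int_\F\div\bT(v,p)\cdot\overline\varphi\,dy=2\nu\int_\F Dv:D\overline\varphi\,dy-\langle\bH(v,p),\xi\rangle .
\end{equation}
The trace theorem and Korn's inequality for fields vanishing on $\Gamma_{-1}$ give
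\begin{equation}\label{trace}
|\bH(v,p)|_{1/2}\leq C(\|v\|_2+\|p\|_1),\qquad |\xi|_{1/2}+\|\varphi\|_1\leq C\|D\varphi\|_0 .
\end{equation}
We use the following classical result.

\begin{Proposition}\label{Pstokes}
For $f\in\mathbf{L}^2(\F)$ and $\xi\in H_0^{3/2}$, there is a unique $(v,p)\in\mathbf{H}^2(\F)\times H^1_\sharp(\F)$ with $-\div\bT(v,p)=f$, $\div v=0$ and $v=\Lambda\xi$ on $\partial\F$. It satisfies
$\|v\|_2+\|p\|_1\leq C(\|f\|_0+|\xi|_{3/2})$.
\end{Proposition}

See \cite[Chapter I, \S2]{Tem} or \cite{AG}. These references treat bounded $C^2$ domains of the plane and allow a prescribed divergence in $H^1$. The periodic case follows on multiplying the variational solution by a partition of unity in $y_1$. We write $W\xi$ for the velocity corresponding to $f=0$.

\begin{Lemma}\label{Lstokes}
The operator $W$ extends to a bounded operator from $H_0^{m-1/2}$ to $\mathbf{H}^m(\F)$ for $m=0,1,2$. Moreover, let $\lambda\in\mathbb{C}^+$ and let $(v,p)\in\mathbf{H}^2(\F)\times H^1_\sharp(\F)$ satisfy $\lambda v-\div\bT(v,p)=f$, $\div v=0$ and $v=\Lambda\xi$ on $\partial\F$. Then
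\begin{equation}\label{eststokes}
|\lambda|\,\|v\|_0+\|v\|_2+\|p\|_1\leq C\big(\|f\|_0+|\xi|_{3/2}+|\lambda|\,|\xi|_{-1/2}\big).
\end{equation}
\end{Lemma}
\begin{proof}
Let $\xi\in H_0^{3/2}$. By \eqref{green}, $D(W\xi)$ is orthogonal in $L^2$ to $Du$ whenever $u$ is divergence free and vanishes on $\partial\F$. Let $(u,\pi)$ be the solution given by Proposition~\ref{Pstokes} for the force $W\xi$ and zero boundary values. Then \eqref{green} and \eqref{trace} yield
\[
\|W\xi\|_0^2=-\langle\bH(u,\pi),\xi\rangle\leq C\|W\xi\|_0\,|\xi|_{-1/2}.
\]
This is the case $m=0$. The case $m=2$ is in Proposition~\ref{Pstokes}, and $m=1$ follows by interpolation.

For \eqref{eststokes}, test the equation with $u=v-W\xi$:
\[
\lambda\|u\|_0^2+2\nu\|Du\|_0^2=\int_\F(f-\lambda W\xi)\cdot\overline u\,dy .
\]
Since $\Re\lambda\geq0$, the left-hand side has modulus at least $|\lambda|\|u\|_0^2$. Hence $|\lambda|\|v\|_0\leq\|f\|_0+2|\lambda|\|W\xi\|_0$. We conclude by applying Proposition~\ref{Pstokes} with the force $f-\lambda v$.
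\end{proof}

\subsection{The beam equation}
In the next estimate, the last term accounts for the resonant modes.

\begin{Lemma}\label{Lbeam}
Let $\lambda\in\mathbb{C}$, $\eta_1\in H_0^{7/2}$, $\eta_2\in H_0^{3/2}$, and put $g=\lambda\eta_1-\eta_2$, $\psi=\lambda\eta_2+A_1\eta_1$. Then
\[
|\eta_1|_{7/2}+|\eta_2|_{3/2}+|\lambda|\big(|\eta_1|_{3/2}+|\eta_2|_{-1/2}\big)
\leq C\big(|g|_{3/2}+|\psi|_{-1/2}+|\lambda|^{1/2}|\eta_2|_{1/2}\big).
\]
\end{Lemma}
\begin{proof}
Fix $k\neq0$ and write $\ell=|\lambda|$, $\omega=\omega_k$,
\[
a=\omega|c_k(\eta_1)|,\qquad b=|c_k(\eta_2)|,\qquad d=\omega|c_k(g)|+|c_k(\psi)|.
\]
The triangle inequality gives $|\ell a-\omega b|+|\ell b-\omega a|\leq d$, and hence $|\ell-\omega|(a+b)\leq d$. If $\ell/\omega\notin[1/2,2]$, then $\ell+\omega\leq3|\ell-\omega|$. If $\ell/\omega\in[1/2,2]$, then $a\leq d/\omega+2b$ and $\ell+\omega\leq3\min(\ell,\omega)$. In both cases
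\[
(\ell+\omega)(a+b)\leq3d+9(\ell\omega)^{1/2}b .
\]
Multiply by $\omega^{-1/4}$, square, and sum over $k$.
\end{proof}

The second lemma handles initial values and continuity in time. Let $\mathcal{B}_T$ be the space of $\eta$ such that
\[
(\eta,\ \partial_t\eta,\ \partial_{tt}\eta+A_1\eta)\in L^2(0,T;H_0^{7/2}\times H_0^{3/2}\times H_0^{1/2}),
\]
with the corresponding norm. This norm also controls $\partial_{tt}\eta$ in $L^2(0,T;H_0^{-1/2})$.

\begin{Lemma}\label{Ltime}
Let $(\zeta_1,\zeta_2)\in H_0^3\times H_0^1$.
\begin{enumerate}
\item[(i)] There is $\eta\in\mathcal{B}_\infty$ with $(\eta,\partial_t\eta)(0)=(\zeta_1,\zeta_2)$ and $\|\eta\|_{\mathcal{B}_\infty}\leq C(|\zeta_1|_3+|\zeta_2|_1)$.
\item[(ii)] Let $T\in(0,\infty]$, and let $\eta\in\mathcal{B}_T$ satisfy $(\eta,\partial_t\eta)(0)=(\zeta_1,\zeta_2)$. Then $(\eta,\partial_t\eta)$ is continuous on $[0,T]\cap\mathbb{R}$ with values in $H_0^3\times H_0^1$, and
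\[
\sup_t\big(|\eta|_3^2+|\partial_t\eta|_1^2\big)\leq|\zeta_1|_3^2+|\zeta_2|_1^2+\|\eta\|_{\mathcal{B}_T}^2 .
\]
\end{enumerate}
\end{Lemma}
\begin{proof}
Write $\beta_k(t)=c_k(\eta(t))$.

(i) We choose
\[
\beta_k(t)=e^{-t\sqrt{\omega_k}}\Big(c_k(\zeta_1)\cos\omega_kt+\big(c_k(\zeta_2)+\sqrt{\omega_k}\,c_k(\zeta_1)\big)\frac{\sin\omega_kt}{\omega_k}\Big).
\]
This function has the required initial values, and $\beta_k''+\omega_k^2\beta_k=-2\sqrt{\omega_k}\,\beta_k'-\omega_k\beta_k$. Therefore
\[
\omega_k|\beta_k|+|\beta_k'|+\omega_k^{-1/2}|\beta_k''+\omega_k^2\beta_k|\leq Ce^{-t\sqrt{\omega_k}}\big(\omega_k|c_k(\zeta_1)|+|c_k(\zeta_2)|\big).
\]
Multiply by $\omega_k^{3/4}$, square, integrate over $t>0$, and sum over $k$.

(ii) Put $\psi=\partial_{tt}\eta+A_1\eta$ and $\mathcal{E}_k=\omega_k^3|\beta_k|^2+\omega_k|\beta_k'|^2$. Then $\mathcal{E}_k'=2\omega_k\Re\big(c_k(\psi)\overline{\beta_k'}\big)$, so that
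\[
\sum_k\sup_t\mathcal{E}_k(t)\leq|\zeta_1|_3^2+|\zeta_2|_1^2+2\int_0^T|\psi|_{1/2}|\partial_t\eta|_{3/2}\,dt .
\]
This gives the bound, and shows that the Fourier series of $(\eta,\partial_t\eta)$ converges in $H_0^3\times H_0^1$ uniformly in $t$.
\end{proof}

\section{Proof of the linear theorems}\label{Sres}
\subsection{Proof of Theorem \ref{Tres}}
\begin{proof}
Let $(z,p)\in\mathcal{Y}$ solve \eqref{res}, and let $(z',p')\in\mathcal{Y}$, with $z'=(v',\eta_1',\eta_2')$. By \eqref{green},
\begin{equation}\label{weak}
(\Phi,z')=\lambda(z,z')+2\nu\int_\F Dv:D\overline{v'}\,dy+\langle A_1\eta_1,\eta_2'\rangle-\langle\eta_2,A_1\eta_1'\rangle .
\end{equation}
For $z'=z$, the real part is the energy identity
\begin{equation}\label{energy}
\Re\lambda\,\|z\|_{\cH_0}^2+2\nu\|Dv\|_0^2=\Re(\Phi,z).
\end{equation}

\emph{Step 1: solvability.} The left-hand side of \eqref{res} defines a bounded operator $\mathcal{L}_\lambda:\mathcal{Y}\to\cH_0$. The operator $\mathcal{L}_0$ is invertible: the second equation gives $\eta_2$, Proposition~\ref{Pstokes} gives $(v,p)$, and the third equation gives $\eta_1$. The difference $\mathcal{L}_\lambda-\mathcal{L}_0:(z,p)\mapsto\lambda z$ is compact. If $\lambda\in\mathbb{C}^+$ and $\Phi=0$, then $v=0$ and $\eta_2=0$ by \eqref{energy} and \eqref{trace}, and the equations give $p=0$ and $\eta_1=0$. By the Fredholm alternative, $\mathcal{L}_\lambda$ is invertible for all $\lambda\in\mathbb{C}^+$. Its inverse is thus holomorphic near $\mathbb{C}^+$. In particular \eqref{res1} holds uniformly on each bounded subset of $\mathbb{C}^+$.

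\emph{Step 2: estimate \eqref{res1} up to a compact term.} Let $N$ be the left-hand side of \eqref{res1}. Multiplying \eqref{energy} by $|\lambda|$ and using \eqref{trace}, we get
\[
|\lambda|\,|\eta_2|_{1/2}^2\leq C\|\Phi\|_{\cH_{1/2}}\,|\lambda|\,\|z\|_{\cH_{-1/2}}\leq C\|\Phi\|_{\cH_{1/2}}N .
\]
This controls the resonant term in Lemma~\ref{Lbeam}. We apply that lemma with $\psi=h-\bH(v,p)$, and then \eqref{eststokes} with $\xi=\eta_2$, to find
\[
N\leq C\Big(\|\Phi\|_{\cH_{1/2}}+|\bH(v,p)|_{-1/2}+\|\Phi\|_{\cH_{1/2}}^{1/2}N^{1/2}\Big).
\]
By Young's inequality,
\begin{equation}\label{almost}
N\leq C\big(\|\Phi\|_{\cH_{1/2}}+|\bH(v,p)|_{-1/2}\big).
\end{equation}

\emph{Step 3: removal of the compact term.} Suppose that \eqref{res1} fails. Then there are $\lambda_j\in\mathbb{C}^+$ and solutions $(z_j,p_j)$ with $N_j=1$ whose data $\Phi_j$ tend to $0$ in $\cH_{1/2}$. By Step 1, $|\lambda_j|\to\infty$. So $z_j\to0$ in $\cH_{-1/2}$, and since $z_j$ is bounded in $\mathcal{D}$, it tends to $0$ weakly in $\mathcal{D}$. Along a subsequence, $p_j\rightharpoonup p$ in $H^1_\sharp(\F)$. The first and third equations of \eqref{res} now show that
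\[
\lambda_jv_j\rightharpoonup-\nabla p\quad\text{in }\mathbf{L}^2(\F),\qquad
\lambda_j\eta_{2,j}\rightharpoonup-\bH(0,p)\quad\text{in }H_0^{-1/2}.
\]
Formula \eqref{green}, for the pair $(0,p)$ and the field $\varphi=\lambda_jv_j$, reads
\[
\int_\F\nabla p\cdot\overline{\lambda_jv_j}\,dy=-\langle\bH(0,p),\lambda_j\eta_{2,j}\rangle .
\]
As $\bH(0,p)\in H_0^{1/2}$, we may pass to the limit, and we obtain $-\|\nabla p\|_0^2=|\bH(0,p)|_0^2$. Hence $p=0$. It follows that $\bH(v_j,p_j)$ tends to $0$ weakly in $H_0^{1/2}$, and so strongly in $H_0^{-1/2}$. Then \eqref{almost} gives $N_j\to0$, a contradiction. This proves \eqref{res1}.

\emph{Step 4: the Gevrey estimate.} Write $z=\mathcal{R}_\lambda\Phi$, with $\lambda\neq0$. Since $\|z\|_{\cH_{1/2}}^2\leq\|z\|_{\cH_{-1/2}}\|z\|_{\mathcal{D}}$, estimate \eqref{res1} shows that $\mathcal{R}_\lambda$ has norm at most $C|\lambda|^{-1/2}$ on $\cH_{1/2}$. Let $J(v,\eta_1,\eta_2)=(v,-\eta_1,\eta_2)$. When $z'$ is replaced by $Jz'$ in \eqref{weak}, the last three terms add up to a Hermitian form in $(z,z')$, and $(z,Jz')$ is Hermitian too. Consequently
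\[
(J\mathcal{R}_\lambda\Phi,\Phi')=(\Phi,J\mathcal{R}_{\overline\lambda}\Phi')\qquad(\Phi,\Phi'\in\cH_0).
\]
By duality, $\mathcal{R}_\lambda$ extends to $\cH_{-1/2}$ with norm at most $C|\lambda|^{-1/2}$. Interpolation between $\cH_{-1/2}$ and $\cH_{1/2}$ gives \eqref{res2}.
\end{proof}

\subsection{Proof of Theorem \ref{Tlin}}
We use the Paley-Wiener theorem \cite[Theorem 1.8.3]{ABHN}. For a Hilbert space $\mathcal{K}$, it says that the Laplace transform is an isomorphism from $L^2(0,\infty;\mathcal{K})$ onto the Hardy space of holomorphic maps $\phi:\{\Re\lambda>0\}\to\mathcal{K}$ with $\sup_{a>0}\int_{\mathbb{R}}\|\phi(a+i\tau)\|^2_{\mathcal{K}}\,d\tau<\infty$.

\begin{proof}
If $U\in\cU_T$ solves \eqref{lin} with zero data, then $Z=(w,\eta,\partial_t\eta)$ lies in $L^2(0,T;\cH_{1/2})\cap H^1(0,T;\cH_{-1/2})$, and \eqref{green} gives $\frac{d}{dt}\|Z\|_{\cH_0}^2=-4\nu\|Dw\|_0^2$. Hence $Z=0$, and then $q=0$. This proves uniqueness, and it implies that real data give real solutions.

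For existence we may take $T=\infty$, after extending $F$ and $G$ by zero. It suffices to construct a solution and to bound the $L^2$ norms in time that enter $\|U\|_{\cU_\infty}$. Indeed, continuity and the supremum bound for $w$ then follow from the embedding
\[
L^2(0,\infty;\mathbf{H}^2(\F))\cap H^1(0,\infty;\mathbf{L}^2(\F))\subset C_b^0([0,\infty);\mathbf{H}^1(\F)).
\]
For $(\eta,\partial_t\eta)$ they follow from Lemma~\ref{Ltime}(ii), because $G-\bH(w,q)\in L^2(0,\infty;H_0^{1/2})$.

Assume first that the initial data vanish. Let $\Phi(\lambda)$ be the Laplace transform of $(F,0,G)$, and let $(z(\lambda),p(\lambda))$ be the solution of \eqref{res}. By Theorem~\ref{Tres}, $(z,p,\lambda z)$ belongs to the Hardy space with values in $\mathcal{D}\times H^1_\sharp(\F)\times\cH_{-1/2}$, with norm at most $C\|(F,G)\|_{\mathcal{G}_\infty}$. So it is the transform of a triple $(Z,q,Z_1)$ obeying the same bound in $L^2(0,\infty)$, and $Z(t)=\int_0^tZ_1$. By the injectivity of the transform, $Z$ has the form $(w,\eta,\partial_t\eta)$ and $(w,q,\eta)$ solves \eqref{lin}.

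For general initial data, let $\eta^*$ be given by Lemma~\ref{Ltime}(i) for $(\zeta_1^0,\zeta_2^0)$. The field $u^0=w^0-W\zeta_2^0$ lies in the space $\mathbf{V}$ of divergence free fields of $\mathbf{H}^1(\F)$ that vanish on $\partial\F$. Let $\mathbb{A}$ be the Stokes operator, that is, the positive self-adjoint operator in the $\mathbf{L}^2$ closure of $\mathbf{V}$ associated with the form $2\nu\|Du\|_0^2$ on $\mathbf{V}$. Put $u(t)=e^{-t\mathbb{A}}u^0$. The spectral theorem gives $\int_0^\infty\|\mathbb{A}u\|_0^2\,dt=\nu\|Du^0\|_0^2$, and Proposition~\ref{Pstokes} gives $\|u\|_2\leq C\|\mathbb{A}u\|_0$. With Lemma~\ref{Lstokes}, we see that
\[
w^*=u+W\partial_t\eta^*\in L^2(0,\infty;\mathbf{H}^2(\F))\cap H^1(0,\infty;\mathbf{L}^2(\F)).
\]
The triple $(w^*,0,\eta^*)$ solves \eqref{lin} with the prescribed initial data and with some $(F^*,G^*)\in\mathcal{G}_\infty$. All these functions are bounded in their spaces by $C(\|w^0\|_1+|\zeta_1^0|_3+|\zeta_2^0|_1)$. It remains to add the solution with zero initial data and forces $(F-F^*,G-G^*)$.
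\end{proof}

\section{Proof of the existence and uniqueness for (\ref{NS})}\label{Sfix}
We now assume \eqref{data}. We first check that strong solutions correspond exactly to solutions of the transformed system in $\cU_T$. We use repeatedly that multiplication is bounded from $H^2(\F)\times H^m(\F)$ to $H^m(\F)$ for $m=0,1,2$.

\begin{Lemma}\label{Lequiv}
Formula \eqref{change} gives a bijection between the strong solutions of \eqref{NS}--\eqref{IC} on $[0,T]$ and the $U\in\cU_T$ with $\eta>-1$ that solve \eqref{lin} with initial data $(v^0,\eta_1^0,\eta_2^0)$ and $(F,G)=\mathcal{N}(U)$.
\end{Lemma}
\begin{proof}
Since $\eta_1^0\in C^2(\I)$, condition \eqref{regv} says that $v\circ X$ and $p\circ X$ belong to the same spaces on $\F$. Assume \eqref{regv} and \eqref{regeta}. We have $(\nabla v)\circ X=\nabla(v\circ X)E$. The entries of $E|_\Gamma$ and $n_\eta$ are bounded in $H^1(\I)$ uniformly in time, and $H^1(\I)$ acts on $H^{1/2}(\I)$ by multiplication. Hence
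\begin{equation}\label{force}
\bT(v,p)|_{\Gamma_\eta}n_\eta\cdot e_2\in L^2(0,T;H^{1/2}(\I)).
\end{equation}
For a strong solution we thus have $\eta\in\mathcal{B}_T$, and Lemma~\ref{Ltime}(ii) gives $(\eta,\partial_t\eta)\in C^0([0,T];H_0^3\times H_0^1)$. For $U\in\cU_T$ this continuity holds by definition.

In both cases $B$ and $B^{-1}$ belong to $C^0([0,T];H^2(\F))\cap C^1([0,T];L^2(\F))$. Multiplication by these matrices therefore preserves $L^2(0,T;\mathbf{H}^2)\cap C^0([0,T];\mathbf{H}^1)\cap H^1(0,T;\mathbf{L}^2)$, so the two regularity classes correspond. The equations correspond by Appendix~\ref{App}. Finally, $U$ determines $c(t)$ through the condition following \eqref{beam}, and $c\in L^2(0,T)$ by \eqref{force} applied with the pressure $q\circ X^{-1}$.
\end{proof}

Fix $r_0\in(0,1]$ such that $\kappa\geq1/2$ for all $\eta$ in the ball $\mathcal{O}=\{\eta\in H_0^3\ ;\ |\eta-\eta_1^0|_3\leq r_0\}$. For $U\in\cU_T$ put
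\[
\delta_T(U)=\sup_{[0,T]}|\eta-\eta_1^0|_3+\|(w,\partial_tw,q)\|_{L^2(0,T;\mathbf{H}^2\times\mathbf{L}^2\times H^1_\sharp)} .
\]
For a fixed $U$ with $\eta(0)=\eta_1^0$, this quantity tends to $0$ as $T\to0$.

\begin{Lemma}\label{Lnonlin}
There is a constant $C_1$ with the following property. Let $0<T<\infty$, $0<r\leq r_0$ and $R\geq1$ satisfy $R^2T^{1/4}\leq r^2$. If $U,U'\in\cU_T$ have norms at most $R$ and $\delta_T(U),\delta_T(U')\leq r$, then
\[
\|\mathcal{N}(U)\|_{\mathcal{G}_T}\leq C_1r^2,\qquad
\|\mathcal{N}(U)-\mathcal{N}(U')\|_{\mathcal{G}_T}\leq C_1r\|U-U'\|_{\cU_T}.
\]
\end{Lemma}
\begin{proof}
Put $a=(w,\partial_tw,q)$ and $b=(w,\partial_t\eta)$. At each time, we split
\[
\mathcal{N}(U)=\mathcal{P}(\eta)a+\mathcal{Q}(\eta)[b,w],
\]
where $\mathcal{Q}$ collects the last two terms of \eqref{defF}. By \eqref{BE}, the maps $\eta\mapsto\kappa,\ 1/\kappa,\ \partial_s\kappa,\ B,\ E$ are bounded and Lipschitz from $\mathcal{O}$ to the algebra $H^2(\F)$. The same is then true of the linear operator $(w,q)\mapsto\mathbb{S}$, from $\mathbf{H}^2\times H^1_\sharp$ to $H^1$, as a function of $\eta$. Taking the divergence and the trace of $\mathbb{S}$, we find that
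\[
\mathcal{P}(\eta):\mathbf{H}^2(\F)\times\mathbf{L}^2(\F)\times H^1_\sharp(\F)\to\mathbf{L}^2(\F)\times H_0^{1/2}
\]
is a bounded linear operator which is Lipschitz in $\eta\in\mathcal{O}$. Moreover $\mathcal{P}(\eta_1^0)=0$, since then $\kappa=1$ and $B=E=I_2$.

Next, $\partial_t\kappa=\partial_t\eta/(1+\eta_1^0)$, and the entries of $\partial_tB$ are linear combinations of $\partial_t\eta$ and $\partial_s\partial_t\eta$ with coefficients that are bounded and Lipschitz from $\mathcal{O}$ to $L^\infty(\F)$. Also $H^2(\F)\subset W^{1,4}(\F)\subset L^\infty(\F)$ and $H^1(\F)\subset L^4(\F)$. We estimate $(\partial_tB)w$ as a product $L^2\cdot L^\infty$, and the last term of \eqref{defF} as a product $L^4\cdot L^4$. This shows that
\[
\mathcal{Q}(\eta):\big(\mathbf{H}^1(\F)\times H_0^1\big)\times\mathbf{W}^{1,4}(\F)\to\mathbf{L}^2(\F)\times\{0\}
\]
is a bounded bilinear map which is Lipschitz in $\eta\in\mathcal{O}$. By the inequality $\|w\|_{W^{1,4}}^2\leq C\|w\|_1\|w\|_2$,
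\[
\|w\|_{L^2(0,T;\mathbf{W}^{1,4})}\leq CT^{1/4}\|U\|_{\cU_T}.
\]
Since $\|U\|_{\cU_T}$ controls $b$ uniformly in time, we obtain $\|\mathcal{N}(U)\|_{\mathcal{G}_T}\leq C(r^2+R^2T^{1/4})$. Finally,
\begin{multline*}
\mathcal{N}(U)-\mathcal{N}(U')=\mathcal{P}(\eta)(a-a')+\big(\mathcal{P}(\eta)-\mathcal{P}(\eta')\big)a'\\
+\big(\mathcal{Q}(\eta)-\mathcal{Q}(\eta')\big)[b,w]+\mathcal{Q}(\eta')[b-b',w]+\mathcal{Q}(\eta')[b',w-w'].
\end{multline*}
In $\mathcal{G}_T$, the first two terms are bounded by $Cr\|U-U'\|_{\cU_T}$ and the last three by $CR^2T^{1/4}\|U-U'\|_{\cU_T}$. We conclude with $R^2T^{1/4}\leq r^2\leq r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}]
Fix $r\in(0,r_0]$ with $2C_0C_1r\leq1$. Let $U(F,G)$ be the solution of \eqref{lin} with initial data $(v^0,\eta_1^0,\eta_2^0)$. Put $U_0=U(0,0)\in\cU_\infty$ and $R=1+\|U_0\|_{\cU_\infty}$. Choose $T>0$ such that $\delta_T(U_0)\leq r/2$ and $R^2T^{1/4}\leq r^2$.

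Let $\mathfrak{B}$ be the closed ball of $\mathcal{G}_T$ with center $0$ and radius $r/(2C_0)$. For $(F,G)\in\mathfrak{B}$, estimate \eqref{estlin} gives $\|U(F,G)-U_0\|_{\cU_T}\leq r/2$. Hence $\|U(F,G)\|_{\cU_T}\leq R$ and $\delta_T(U(F,G))\leq r$, and in particular $\eta>-1$. By Lemma~\ref{Lnonlin} and \eqref{estlin}, the map $(F,G)\mapsto\mathcal{N}(U(F,G))$ sends $\mathfrak{B}$ into itself and has Lipschitz constant at most $C_0C_1r\leq1/2$. Its fixed point gives a strong solution by Lemma~\ref{Lequiv}. The same lemma gives the stated continuity for every strong solution.

Now take two strong solutions on $[0,T_1]$ with the same data, and let $U,U'\in\cU_{T_1}$ correspond to them. Let $R\geq1$ bound both norms. For small $T$, the hypotheses of Lemma~\ref{Lnonlin} hold with the same $r$ as above, and so
\[
\|U-U'\|_{\cU_T}\leq C_0\|\mathcal{N}(U)-\mathcal{N}(U')\|_{\mathcal{G}_T}\leq\tfrac12\|U-U'\|_{\cU_T}.
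\]
The solutions thus agree on $[0,T]$. Let $t_0$ be the supremum of the times up to which they agree. By continuity they have the same state $(v,\eta,\partial_t\eta)$ at $t_0$, and this state satisfies \eqref{data}. If $t_0<T_1$, the same argument started at $t_0$ shows that they agree beyond $t_0$. Hence $t_0=T_1$.
\end{proof}

\appendix
\section{Computations for the change of variables}\label{App}
For a vector field $\phi$ on $\F_{\eta(t)}$, put $u=\phi\circ X$. The chain rule gives $(\nabla\phi)\circ X=(\nabla u)E$. Since $\kappa Eu=(\kappa u_1,\ u_2-y_2(\partial_s\kappa)u_1)$, we obtain the Piola identity
\begin{equation}\label{piola}
\div(\kappa Eu)=\kappa\partial_1u_1-y_2(\partial_s\kappa)\partial_2u_1+\partial_2u_2=\kappa\,(\div\phi)\circ X .
\end{equation}
As $\kappa E=B^{-1}$, the choice $\phi=v$ shows that $\div v=0$ if and only if $\div w=0$. As $Be_2=e_2$, the boundary conditions on $v$ are equivalent to $w=\Lambda\partial_t\eta$.

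The function $c(t)$ affects neither the fluid equation nor \eqref{beam}, so we may take $c=0$. Definition \eqref{defS} then reads
\[
\bT(w,q)+\mathbb{S}=\kappa\,\big(\bT(v,p)\circ X\big)E^* .
\]
Applying \eqref{piola} to each row of $\bT(v,p)$, we get
\[
\kappa\,\big(\div\bT(v,p)\big)\circ X=\div\bT(w,q)+\div\mathbb{S}.
\]
From $\partial_tX=y_2(\partial_t\kappa)e_2$ and $\kappa Ee_2=e_2$, we get
\begin{align*}
\kappa\,\big(\partial_tv+(v\cdot\nabla)v\big)\circ X&=\kappa\,\partial_t(Bw)+\kappa\nabla(Bw)E\,(Bw-\partial_tX)\\
&=\kappa B\partial_tw+\kappa(\partial_tB)w+\nabla(Bw)\big(w-y_2(\partial_t\kappa)e_2\big).
\end{align*}
These two formulas turn the momentum equation into $\partial_tw-\div\bT(w,q)=\widehat F$. Lastly, on $\Gamma$,
\[
\kappa E^*n_{\eta_1^0}=\big(-\kappa\partial_s\eta_1^0-(1+\eta_1^0)\partial_s\kappa,\ 1\big)=n_\eta ,
\]
so that $\bH_\eta(v,p)=\bH(w,q)-\widehat G$.

\end{document}
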